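\documentclass[11pt]{amsart}
\usepackage{amssymb,enumitem}
\numberwithin{equation}{section}

\newtheorem{THM}{Theorem}
\renewcommand{\theTHM}{\Alph{THM}}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{corol}[lem]{Corollary}
\newtheorem{step}{Step}
\newtheorem*{prob}{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[lem]{Definition}
\newtheorem{eg}[lem]{Example}

\newcommand{\bk}{{\boldsymbol k}}
\newcommand{\ba}{{\boldsymbol a}}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cExt}{\mathcal{E}xt}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\bR}{\mathbf R}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Mat}{Mat}
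\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Sing}{Sing}

\title[Boundedness and growth of ACM sheaves]{Boundedness of arithmetically Cohen-Macaulay sheaves and the growth of their moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the initialized indecomposable ACM sheaves of given rank on a smooth projective variety form a bounded family, which answers a question of Faenzi and Pons-Llopis. Among ACM varieties this property characterizes smoothness. For every reduced ACM variety of wild type we determine the order of growth of the number of moduli.
\end{abstract}

\maketitle

\section{Introduction}

The representations of a finite quiver with a given dimension vector are the points of an affine space. So even for a wild quiver the classification problem is of finite type once the dimension is fixed, and the number of moduli grows quadratically with the dimension.

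For a projective variety $X\subset\PP^n$, the role of representations is played by arithmetically Cohen-Macaulay (ACM) sheaves, that is, by graded maximal Cohen-Macaulay (MCM) modules over $\bk[X]$. When $X$ is reduced and ACM, the varieties of finite type were found by Eisenbud and Herzog \cite{EH}, and Faenzi and Pons-Llopis \cite{FP} proved that $X$ is wild outside an explicit short list.

In the wild case the analogy with quivers is incomplete. ACM sheaves need not be semistable, and fixing their rank does not visibly bound their Chern classes or their instability. It is observed in \cite{FP} that many singular varieties carry unbounded families of fixed rank. Problem~1 of that paper asks whether, on an arbitrary smooth projective variety, the initialized indecomposable ACM sheaves of given rank are parametrized by finitely many irreducible quasi-projective schemes.

We answer this question and describe what happens on singular varieties. Write $p_X(r,w)$ for the number of moduli of initialized indecomposable ACM sheaves of rank at most $r$ and regularity at most $w$, see Definition~\ref{def:p}. We put $\dim\emptyset=-1$ and $s_+=\max(s,0)$.

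\begin{thm*}
Let $X\subset\PP^n$ be a reduced closed subscheme of pure dimension $m\ge1$ and degree $d$, and set $s=\dim\Sing(X)$.
\begin{enumerate}[label=\rm(\roman*)]
\item\label{m1} If $X$ is smooth and connected, then every initialized indecomposable ACM sheaf of rank $r$ has regularity at most $(m+2)dr$. These sheaves are parametrized by finitely many irreducible quasi-projective varieties.
\item\label{m2} If $s=0$, then the initialized indecomposable ACM sheaves of rank $r$ are obtained from a bounded family by iterating explicit elementary transformations along one fixed hyperplane section.
\item\label{m3} There is a constant $C$ such that $p_X(r,w)\le C\,r^2w^{s_+}$ for all $r,w\ge1$.
\item\label{m4} Let $X$ be ACM. Then the initialized indecomposable ACM sheaves are bounded in every rank if and only if $X$ is smooth. If $X$ is CM-wild, there is $c>0$ such that $p_X(r,w)\ge c\,r^2w^{s_+}$ for all large $r$ and $w$.
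\end{enumerate}
\end{thm*}

The field $\bk$ is algebraically closed of any characteristic. Only \ref{m4} assumes that $X$ is ACM.

The theorem divides the wild varieties of \cite{FP} into three classes.
\begin{description}
\item[\it Smooth] in each rank there are finitely many families, and the number of moduli has order $r^2$, as for a wild quiver.
\item[\it Isolated singularities] in some rank infinitely many families are needed, but the number of moduli still has order $r^2$.
\item[\it Non-isolated singularities] families of arbitrarily large dimension occur in a single rank, and the number of moduli has order $r^2w^s$.
\end{description}
In particular, ACM sheaves recover the dimension of the singular locus of an ACM variety. This is a quantitative graded counterpart of two known results: finite CM-type forces an isolated singularity \cite{Au}, and, over an uncountable field, countable CM-type forces a singular locus of dimension at most one \cite{HL}.

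Item \ref{m1} is a special case of a criterion for arbitrary vector bundles, which involves neither Chern classes nor semistability. A set of initialized indecomposable bundles on a smooth variety is bounded if and only if the ranks are bounded and one fixed power of the irrelevant ideal kills all their intermediate cohomology (Theorem~\ref{buchsbaum}).

Boundedness of ACM bundles was known where they have been classified, for instance in rank two on cubic surfaces \cite{Fa}. Bounds in terms of the annihilator of cohomology were studied for rank two bundles on the quadric threefold \cite{BMVV} and on $\PP^3$ \cite{EG}. One of our main tools is classical. Killing Ext modules by the Noether different, and then reducing modulo parameters, goes back to Dieterich \cite{Di} and Yoshino \cite{Yo}, see also \cite{PR,Wa}. For smooth ACM varieties their reduction theorems come close to the qualitative part of \ref{m1}.

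\medskip
The proof is organized around the degrees of a basis of an MCM module over a Noether normalization. A gap in these degrees produces a canonical MCM submodule with MCM quotient, and the modules without gaps are bounded in each rank. Everything then depends on extensions across long gaps. In Theorem~\ref{sigma} we show, for any $X$, that these are governed by the supports of the sheaves $\cExt^1_X(\cE,\cE)$. Theorem~\ref{singular} compares these supports with $\Sing(X)$, using forms of degree $d$ which kill all the relevant Ext modules at once. On a smooth variety, extensions across long gaps split (Theorem~\ref{buchsbaum}). If the singularities are isolated, they do not depend on the length of the gap (Theorem~\ref{stretch}).

\medskip
Our results stop short of the other question raised in \cite{FP}, the classification of non-ACM varieties by representation type. That question has changed in nature, since Anghel found smooth complex varieties with no Ulrich bundle \cite{An1} and even with no ACM bundle \cite{An2}. We draw one consequence for such varieties in Corollary~\ref{modp}. For non-ACM varieties we also leave the following question open. The invariant $\sigma(X)$ is defined in \S\ref{sec:local}.

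\begin{prob}
Let $X$ be a normal projective variety carrying an ACM sheaf. Is $\sigma(X)=\dim\Sing(X)$?
\end{prob}

\section{ACM sheaves and their families}

Throughout, $X\subset\PP^n$ is reduced, of pure dimension $m\ge1$ and degree $d$. We set $R=\bk[X]$ and write $\fm$ for its irrelevant ideal. Modules are finitely generated and graded, and isomorphisms and automorphisms have degree $0$.

\subsection{Degree sequences and gaps}

An \emph{ACM sheaf} is the sheaf $\cE$ associated with a nonzero $R$-module $M$ of depth $m+1$. Then $M=\Gamma_*(\cE)$, and we pass freely between $\cE$ and $M$. A sheaf is \emph{initialized} if $\HH^0(\cE)\ne0=\HH^0(\cE(-1))$.

Let $P\subset R$ be the polynomial ring on a linear system of parameters. Since $X$ is reduced and of pure dimension, $R$ is a torsion-free $P$-module of rank $d$. An $R$-module $M$ is MCM if and only if it is free over $P$:
\[
M\simeq F_\ba=\bigoplus_{i=1}^eP(-a_i),\qquad \ba=(a_1\le\dots\le a_e).
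\]
We call $\ba$ the \emph{degree sequence} of $M$. It is determined by the Hilbert function. The rank of $M$ is $e/d$, its regularity is $a_e$, and it is initialized if and only if $a_1=0$.

We say that $M$ has a \emph{gap} of length $a_{i+1}-a_i$ at $i$ if this number is at least $2$. In that case put $M'=P\cdot M_{\le a_i}$. Then
\[
R_1\cdot M_{\le a_i}\subset M_{\le a_i+1}\subset M',
\]
so $M'$ is an $R$-submodule. We obtain an exact sequence of MCM modules
\begin{equation}\label{gap}
0\to M'\to M\to M''\to0,
\end{equation}
which is preserved by all isomorphisms. A nonzero MCM module without gaps is called a \emph{block}. Cutting at all gaps, we see that $M$ has a filtration whose quotients are at most $e$ blocks. An initialized block of rank at most $r$ has regularity less than $rd$.

\begin{lem}\label{orbits}
Let $M'$ and $M''$ be nonzero MCM modules, with $M''$ zero in degrees up to $\reg(M')+1$. For $\xi\in\Ext^1_R(M'',M')_0$, let $M_\xi$ be the middle term of the corresponding extension.
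\begin{enumerate}[label=\rm\roman*)]
\item $M_\xi\simeq M_\eta$ if and only if $\xi$ and $\eta$ lie in the same orbit of $\Aut(M')\times\Aut(M'')$.
\item $M_\xi$ is indecomposable if and only if the algebra
\[
\Lambda_\xi=\{(\varphi',\varphi'')\in\End_R(M')_0\times\End_R(M'')_0\mid\varphi'\xi=\xi\varphi''\}
\]
has no idempotents other than $0$ and $1$.
\end{enumerate}
\end{lem}

\begin{proof}
The submodule $M'$ of $M_\xi$ is generated by the elements of degree at most $\reg(M')$. So every morphism $M_\xi\to M_\eta$ of degree $0$ induces a pair $(\varphi',\varphi'')$, and a pair arises in this way if and only if $\varphi'\xi=\eta\varphi''$. This gives i). It also gives a surjection $\End_R(M_\xi)_0\to\Lambda_\xi$ whose kernel has square zero, whence ii).
\end{proof}

\subsection{Families}

A \emph{family} over an irreducible quasi-projective variety $T$ is a $T$-flat coherent sheaf on $X\times T$. A set of sheaves is \emph{bounded} if its members occur among the fibres of finitely many families. The regularity is bounded on such a set.

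\begin{dfn}\label{def:p}
The number $p_X(r,w)$ is the largest dimension of the base of a family whose fibres are initialized indecomposable ACM sheaves of rank at most $r$ and regularity at most $w$, each isomorphism class occurring finitely many times. We set it to $0$ if there is no such sheaf.
\end{dfn}

Let $Z_\ba$ be the scheme of graded $P$-algebra morphisms $R\to\End_P(F_\ba)$. It is affine of finite type and carries a tautological family. The smooth connected group $G_\ba=\Aut_P(F_\ba)$ acts on $Z_\ba$, and its orbits are the isomorphism classes of MCM modules with degree sequence $\ba$.

\begin{lem}\label{families}
Fix $r$ and $w$, and consider the initialized MCM modules of rank at most $r$ and regularity at most $w$.
\begin{enumerate}[label=\rm\roman*)]
\item The indecomposable ones are exactly the fibres of finitely many families.
\item As $M$ and $N$ range over these modules, only finitely many Hilbert functions of $\Ext^1_R(M,N)$ occur.
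\item $p_X(r,w)$ is at most the maximum of $\dim_\bk\Ext^1_R(M,M)_0$ over these modules.
\end{enumerate}
\end{lem}

\begin{proof}
Only finitely many sequences $\ba$ occur. The pairs consisting of a point of $Z_\ba$ and an $R$-linear idempotent different from $0$ and $1$ form a locally closed subset of $Z_\ba\times\End_P(F_\ba)_0$. By Chevalley's theorem the indecomposable locus of $Z_\ba$ is constructible, which proves i).

For ii), let $T$ be an affine subvariety of $Z_\ba\times Z_{\ba'}$. Resolve the first tautological module by finite free graded modules over $R\otimes\bk[T]$. By flatness this restricts to a resolution at each point of $T$. Apply $\Hom$ into the second tautological module. By generic freeness, after shrinking $T$, the first cohomology of the resulting complex is flat over $T$ and commutes with base change. So the Hilbert function of $\Ext^1_R(M,N)$ is constant on a dense open subset of $T$, and we conclude by Noetherian induction.

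For iii), take a family over $T$ as in Definition~\ref{def:p}. After shrinking $T$, the degree sequence is constant and we may choose $P$-bases in the family. This gives a morphism $T\to Z_\ba$. Let $M$ be a point of its image. The fibre of $G_\ba\times T\to Z_\ba$ over $M$ is a finite union of copies of $\Aut(M)$. Therefore
\[
\dim T+\dim G_\ba-\dim\Aut(M)\le\dim T_MZ_\ba.
\]
Every self-extension of $M$ splits over $P$, so we have an exact sequence
\[
0\to\End_R(M)_0\to\End_P(F_\ba)_0\to T_MZ_\ba\to\Ext^1_R(M,M)_0\to0.
\]
Hence $\dim T\le\dim_\bk\Ext^1_R(M,M)_0$.
\end{proof}

For lower bounds we use the following consequence of Rosenlicht's theorem on generic quotients \cite{Ro}. If an algebraic group $G$ acts on an irreducible variety $U$, then every dense open subset of $U$ contains a subvariety of dimension at least $\dim U-\dim G$ meeting each orbit in a finite set. Indeed, one takes a quasi-finite multisection of the geometric quotient of an invariant open subset.

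\begin{lem}\label{wild}
If $X$ is CM-wild, there is $c>0$ such that $p_X(r,w)\ge cr^2$ for all large $r$ and $w$.
\end{lem}

\begin{proof}
Apply the definition of wildness \cite[\S2.2]{FP} to the path algebra of the Kronecker quiver with three arrows. We get an exact functor $\Phi$ from representations to MCM modules, given by a flat bimodule, which preserves indecomposability and reflects isomorphism classes.

A general representation of dimension vector $(a,a)$ has only scalar endomorphisms. Indeed this is an open condition, and it holds when one arrow is the identity and the other two generate $\Mat_a(\bk)$. These representations depend on at least $3a^2-2a^2$ moduli. By exactness, their images under $\Phi$ are extensions of $a$ copies of one fixed MCM module by $a$ copies of another. After a fixed shift they are initialized, their regularity is independent of $a$, and their rank is proportional to $a$.
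\end{proof}

\section{Growth from local extensions}\label{sec:local}

Define
\[
\sigma=\sigma(X)=\max\{\dim\operatorname{Supp}\cExt^1_X(\cE,\cE)\mid\cE\text{ is an ACM sheaf}\},
\]
with $\sigma=-1$ if all these sheaves vanish or if there is no ACM sheaf. By considering $M\oplus N$, we see that $\Ext^1_R(M,N)$ has Krull dimension at most $\sigma+1$ for all MCM modules $M$ and $N$.

\begin{THM}\label{sigma}
The following holds, whether or not $X$ is ACM.
\begin{enumerate}[label=\rm\roman*)]
\item The initialized indecomposable ACM sheaves are bounded in every rank if and only if $\sigma=-1$.
\item For each $r$ there is $C_r$ such that $p_X(r,w)\le C_r\,w^{\sigma_+}$ for all $w\ge1$.
\item If $\sigma\ge1$, there is $c>0$ such that $p_X(r,w)\ge c\,r^2w^\sigma$ for all large $r$ and $w$.
\end{enumerate}
\end{THM}

\begin{proof}
We begin with the upper bounds. Fix $r$ and let $B,B'$ range over the initialized blocks of rank at most $r$. By Lemma~\ref{families}, there are only finitely many functions $t\mapsto\dim_\bk\Ext^1_R(B,B')_t$. Each vanishes for $t\ll0$, and for $t\gg0$ it is a polynomial of degree at most $\sigma$. Also,
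\[
\Ext^1_R(B(-\beta),B'(-\alpha))_0=\Ext^1_R(B,B')_{\beta-\alpha}.
\]
An initialized module $M$ of rank at most $r$ and regularity at most $w$ is filtered by at most $rd$ modules $B(-\beta)$ with $0\le\beta\le w$. Hence $\dim_\bk\Ext^1_R(M,M)_0\le C_rw^{\sigma_+}$, and ii) follows from Lemma~\ref{families}.

If $\sigma=-1$, all these functions vanish for $t\ge t_0$, for some $t_0\ge2$. For a gap of length at least $t_0$, filtering $M'$ and $M''$ by blocks then shows that \eqref{gap} splits. So an initialized indecomposable module of rank at most $r$ has regularity at most $rdt_0$. By Lemma~\ref{families} this proves one implication of i).

\medskip
Now let $\sigma\ge0$. Passing to direct summands and shifting, we find initialized indecomposable MCM modules $M$ and $N$ such that $V=\Ext^1_R(M,N)$ has Krull dimension $\sigma+1$. There is thus $\varepsilon>0$ with $\dim_\bk V_t\ge\varepsilon t^\sigma$ for $t\gg0$. The algebras $\Lambda=\End_R(N)_0$ and $\Lambda'=\End_R(M)_0$ are local with residue field $\bk$. Let $\lambda$ and $\lambda'$ be their dimensions.

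For $t\ge\reg(N)+2$ and $a\ge1$, an element $\xi\in\Mat_a(V_t)$ defines an extension
\[
0\to N^a\to M_\xi\to M(-t)^a\to0
\]
to which Lemma~\ref{orbits} applies. The module $M_\xi$ is initialized, of regularity $t+\reg(M)$ and of rank $ar_0$, where $r_0=\rk M+\rk N$.

If $a=1$ and $\xi\ne0$, neither $(1,0)$ nor $(0,1)$ lies in $\Lambda_\xi$, so $M_\xi$ is indecomposable. Letting $t$ grow, we get an unbounded set in rank $r_0$. This completes the proof of i).

Finally let $\sigma\ge1$, and put
\[
W_t=V_t/(\rad(\Lambda)V_t+V_t\rad(\Lambda')).
\]
By Nakayama's lemma $\dim W_t\ge\dim V_t/(\lambda\lambda')$, which is at least $3$ for $t\gg0$. The image $\bar\xi\in\Mat_a(W_t)$ of $\xi$ is a representation of the Kronecker quiver with $\dim W_t$ arrows. For general $\xi$ it has only scalar endomorphisms, as in the proof of Lemma~\ref{wild}. An idempotent of $\Lambda_\xi$ reduces modulo the radicals to an idempotent endomorphism of $\bar\xi$, so it is $0$ or $1$. Hence $M_\xi$ is indecomposable for general $\xi$.

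The isomorphism classes of the $M_\xi$ are the orbits of $\GL_a(\Lambda)\times\GL_a(\Lambda')$. We deduce, for all $a\ge1$ and all $t$ beyond a bound independent of $a$:
\[
p_X(ar_0,\,t+\reg(M))\ge a^2(\varepsilon t^\sigma-\lambda-\lambda').
\]
This proves iii).
\end{proof}

\section{Extensions and the singular locus}

We now compare $\sigma$ with $s=\dim\Sing(X)$ and make the upper bound uniform in the rank.

\begin{THM}\label{singular}
We have $\sigma\le s$, with equality if $X$ is ACM. Moreover, putting $u=s_+$,
\[
p_X(r,w)\le(n-m)\,d^{\,m-u+2}\,r^2\binom{w+1+u}{u}.
\]
\end{THM}

\subsection{A uniform annihilator}

In view of \S\ref{sec:smooth}, we work with a class of modules larger than that of MCM modules. Given $b\ge0$, say that $M$ is \emph{$b$-Buchsbaum} if
\[
\HH^0_\fm(M)=\HH^1_\fm(M)=0\qquad\text{and}\qquad\fm^b\HH^i_\fm(M)=0\quad\text{for }i\le m.
\]
For $b=0$ this means that $M$ is MCM. Put
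\begin{equation}\label{KD}
K=\max(1,b(m-1)),\qquad D=d-1+K.
\end{equation}
So $K=1$ and $D=d$ when $b=0$. We say that an element of a ring \emph{stably kills} a module if its action on the module factors through a free module.

\begin{lem}\label{overP}
If $M$ is $b$-Buchsbaum, every form of $P$ of degree $K$ stably kills $M$ as a $P$-module.
\end{lem}

\begin{proof}
Let $\fn$ be the irrelevant ideal of $P$. By local duality, the complex $C=\tau_{\ge1}\bR\Hom_P(M,P)$ has cohomology only in degrees $1,\dots,m-1$, and this cohomology is killed by $\fn^b$. So $\fn^{b(m-1)}$ acts as zero on $C$ in the derived category. It therefore kills $\Ext^1_P(M,N)=\HH^1(C\otimes^{\mathbf L}_PN)$ for every $N$. Take for $N$ the first syzygy of $M$.
\end{proof}

\begin{lem}\label{projection}
Let $x$ be a smooth point of $X$. We can choose $P=\bk[\ell_0,\dots,\ell_m]$ and $y\in R_1$ so that:
\begin{enumerate}[label=\rm\roman*)]
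\item $P[y]\simeq P[Y]/(f)$, with $f$ homogeneous and monic of degree $d$ in $Y$;
\item $R/P[y]$ is a torsion $P$-module;
\item $f'(y)=(\partial f/\partial Y)(y)$ does not vanish at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
For general $\ell_i$, the projection $\pi:X\to\PP^m$ is finite, it is \'etale at $x$, and by Bertini's theorem its fibre over $(1:0:\dots:0)$ consists of $d$ distinct points. Choose $y$ so that $\pi'=(\ell_0:\dots:\ell_m:y)$ is injective on this fibre and on the fibre through $x$.

Let $f$ be the characteristic polynomial of $y$ on $R\otimes_P\operatorname{Frac}(P)$. Its coefficients lie in $P$, and $f(y)=0$. It has $d$ distinct roots over $(1:0:\dots:0)$, so it is separable and equals the minimal polynomial. This gives i) and ii).

Let $X'\subset\PP^{m+1}$ be the hypersurface $f=0$. The finite map $\pi':X\to X'$ is unramified at $x$, and $x$ is the only preimage of $\pi'(x)$. So the inclusion $\cO_{X',\pi'(x)}\subset\cO_{X,x}$ is an equality by Nakayama's lemma. Hence $X'\to\PP^m$ is \'etale at $\pi'(x)$, which is iii).
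\end{proof}

The next statement is a version, with control on the degree, of the annihilation by the Noether different used in \cite{Yo,Wa}.

\begin{prop}\label{J}
There is a subspace $J\subset R_D$, whose zero locus in $X$ is contained in $\Sing(X)$, such that every element of $J$ stably kills every $b$-Buchsbaum $R$-module.
\end{prop}

\begin{proof}
The forms of degree $D$ that stably kill all these modules make up a subspace $J$. Given a smooth point $x$, choose $P,y,f$ as in Lemma~\ref{projection}, and $g\in P_K$ not vanishing at $x$. We show that $gf'(y)\in J$.

Let $M$ be $b$-Buchsbaum. By Lemma~\ref{overP} there are $P$-linear maps $\alpha:M\to F$ and $\beta:F\to M$, with $F$ free and $\beta\alpha=g$. Write $f(U)-f(V)=(U-V)\sum_jh_j(U)V^j$ and define
\[
\theta:M\to R\otimes_PF,\qquad\theta(v)=\sum_jh_j(y)\otimes\alpha(y^jv).
\]
Since $f(y)=0$, we have $\theta(yv)=y\theta(v)$, so $\theta$ is $P[y]$-linear. Given $\rho\in R$, pick $0\ne q\in P$ with $q\rho\in P[y]$. Then $q(\theta(\rho v)-\rho\theta(v))=0$. As $R\otimes_PF$ is torsion-free over $P$, the map $\theta$ is $R$-linear. Its composition with the $R$-linear extension $R\otimes_PF\to M$ of $\beta$ is multiplication by $g\sum_jh_j(y)y^j=gf'(y)$.
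\end{proof}

\subsection{Reduction modulo parameters}

\begin{lem}\label{vanishing}
Let $M$ and $N$ be $R$-modules, and let $y_1,\dots,y_c\in R_D$ stably kill $M$.
\begin{enumerate}[label=\rm\roman*)]
\item If $y_1,\dots,y_c$ is $N$-regular, then $\Ext^1_R(M,N)\to\Ext^1_R(M,N/(y)N)$ is injective.
\item Assume that $N/(y)N$ has finite length, that all $\HH^i_\fm(N)$ vanish in degrees greater than $\alpha$, and that $M$ vanishes in degrees less than $\alpha+cD$. Then $\Ext^1_R(M,N)_0=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $N_i$ be the Koszul complex of $y_1,\dots,y_i$ on $N$, placed in non-negative homological degrees. We have $\Ext^1_R(F,N_{i-1})=0$ for $F$ free, so $y_i$ kills $\Ext^1_R(M,N_{i-1})$. Since $N_i$ is the cone of $y_i$ on $N_{i-1}$, we get injections
\[
\Ext^1_R(M,N)\hookrightarrow\Ext^1_R(M,N_1)\hookrightarrow\cdots\hookrightarrow\Ext^1_R(M,N_c).
\]
This proves i).

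In case ii), the homology of $N_c$ has finite length, so $N_c\simeq\bR\Gamma_\fm(N_c)$. This is the Koszul complex of $y$ on $\bR\Gamma_\fm(N)$, so each $\HH_q(N_c)$ vanishes in degrees greater than $\alpha+cD$. Now $\Ext^1_R(M,N_c)$ is filtered by subquotients of the modules $\Ext_R^{1+q}(M,\HH_q(N_c))$ with $q\ge0$. These vanish in degree $0$, because the terms of positive index in the minimal resolution of $M$ are generated in degrees greater than $\alpha+cD$.
\end{proof}

\subsection{Proof of Theorem~\ref{singular}}

Take $b=0$ in Proposition~\ref{J}. Then $J$ kills $\Ext^1_R(M,M)$ for every MCM module $M$, so $\sigma\le s$.

Suppose that $X$ is ACM and singular. Let $\fp$ be the prime ideal of an $s$-dimensional component of $\Sing(X)$, let $M$ be the $(m+1)^{\mathrm{st}}$ syzygy of $R/\fp$, and let $N$ be the next syzygy. Both are MCM. Since $R_\fp$ is not regular, $M_\fp$ is not free, so $\Ext^1_R(M,N)_\fp\ne0$. Thus $\sigma\ge s$.

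For the last assertion, let $M$ be initialized with degree sequence $(a_1,\dots,a_e)$, where $e\le rd$ and $a_e\le w$. General elements $y_1,\dots,y_{m-u}$ of $J$ are part of a system of parameters, so they are $M$-regular. The Hilbert series of $\bar M=M/(y)M$ is
\[
\frac{(z^{a_1}+\dots+z^{a_e})(1+z+\dots+z^{d-1})^{m-u}}{(1-z)^{u+1}}.
\]
Hence $\dim_\bk\bar M_t\le e\,d^{m-u}\binom{t+u}u$ for $t\ge0$.

The $P$-algebra $R$ is generated by $n-m$ linear forms. Writing out their action on a $P$-basis presents $M$ over $R$ with $(n-m)e$ relations, of degree at most $w+1$. By Lemma~\ref{vanishing},
\[
\dim_\bk\Ext^1_R(M,M)_0\le\dim_\bk\Ext^1_R(M,\bar M)_0\le(n-m)\,e^2d^{m-u}\binom{w+1+u}u.
\]
We conclude by Lemma~\ref{families}. \qed

\section{Smooth varieties}\label{sec:smooth}

In this section $X$ is smooth and connected. The \emph{Buchsbaum index} of a vector bundle $\cE$ is the least $b\ge0$ such that $\fm^b\HH^i_*(\cE)=0$ for $0<i<m$. It is zero exactly when $\cE$ is ACM.

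\begin{THM}\label{buchsbaum}
Let $\cE$ be an initialized indecomposable vector bundle on $X$, of rank $r$ and Buchsbaum index at most $b$. Then
\[
\reg(\cE)\le(m+2)(d+2mb)\,r.
\]
A set of initialized indecomposable vector bundles on $X$ is bounded if and only if their ranks and their Buchsbaum indices are bounded.
\end{THM}

We use two results on a module $M$ of dimension $m+1$ over a polynomial ring in $m+1$ variables. By Schenzel \cite{Sc}, $M$ is Buchsbaum if and only if $\tau_{\le m}\bR\Gamma_\fm(M)$ is isomorphic in the derived category to a complex of $\bk$-vector spaces. By Goto \cite{Go}, such a module is a direct sum of shifts of syzygy modules of $\bk$, the last of which is free. The graded form of Goto's theorem was applied to regularity bounds in \cite{MV}.

\begin{proof}
The module $M=\Gamma_*(\cE)$ is $b$-Buchsbaum. Take $K$ and $D$ as in \eqref{KD}, and $P$ and $y$ as in Lemma~\ref{projection} for some point of $X$. Set $Q=\bk[\ell_0^K,\dots,\ell_m^K]$. We proceed in four steps.

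\begin{step}Decompose $M$ over $Q$.\end{step}

Since $P$ is free over $Q$, Lemma~\ref{overP} shows that each $\ell_i^K$ stably kills $M$ over $Q$. The functor $\tau_{\le m}\bR\Gamma_\fm$ vanishes on free $Q$-modules. So each $\ell_i^K$ acts as zero on $C=\tau_{\le m}\bR\Gamma_\fm(M)$ in the derived category of $Q$.

It follows that $C$ is a direct summand of the Koszul complex of $\ell_0^K,\dots,\ell_m^K$ on $C$. This complex is $\bk\otimes_Q^{\mathbf L}C$, a direct sum of shifts of $\bk$. Hence $C$ is such a sum as well. The two results above, applied to each residue class of degrees modulo $K$, give
\begin{equation}\label{goto}
M\simeq L_1\oplus\dots\oplus L_h\qquad\text{as $Q$-modules},
\end{equation}
where $L_j$ is a shift of the $p_j^{\mathrm{th}}$ syzygy of $\bk$. As $M$ has depth at least $2$, we have $2\le p_j\le m+1$.

Each $L_j$ is torsion-free and generated in a single degree $a_j$. Its top local cohomology vanishes in degrees greater than $a_j-(m+1)K$. Its only other local cohomology module, present if $p_j\le m$, is $\HH_\fm^{p_j}(L_j)=\bk$, in degree $a_j-p_jK$. In particular,
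\begin{equation}\label{end}
\HH^i_\fm(L_j)_t=0\qquad\text{for }t>a_j-i.
\end{equation}
Let $A=\{a_1,\dots,a_h\}$. Then $\min A=0$ and $\reg(\cE)\le\max A$. Note that $Q\cdot M_{\le a}$ is the sum of the $L_j$ with $a_j\le a$.

\begin{step}Consecutive elements of $A$ differ by less than $(m+1)D$.\end{step}

Suppose that $a<a'$ are consecutive and $a'-a\ge(m+1)D$. Then $a+1\notin A$, so $M'=Q\cdot M_{\le a}$ is an $R$-submodule, by the argument that gave \eqref{gap}. The projection onto $M''=M/M'$ splits over $Q$, so it is surjective on local cohomology. Hence $M''$ is $b$-Buchsbaum.

Since $X$ is smooth, the space $J$ of Proposition~\ref{J} contains a system of parameters $y_1,\dots,y_{m+1}$. By \eqref{end}, Lemma~\ref{vanishing} applies with $\alpha=a$ and gives $\Ext^1_R(M'',M')_0=0$. So $M\simeq M'\oplus M''$, a contradiction.

\begin{step}The set $A$ is covered by $r$ intervals of length $\gamma=d-1+(m+1)(K-1)$.\end{step}

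Let $\rho(a)$ be the rank of the $R$-module $R\cdot M_{\le a}$. As $R$ is a domain, this is an integer. So there are at most $r$ values of $t$ with $\rho(t)>\rho(t-1)$. We claim that the corresponding intervals $[t,t+\gamma]$ cover $A$.

If $a$ lies in none of them, then $\rho(a)=\rho(a-\gamma-1)$. The ring $P[y]$ is generated as a $Q$-module in degrees at most $\gamma$, so
\[
P[y]\cdot M_{\le a-\gamma-1}\subset Q\cdot M_{\le a-1}\subset Q\cdot M_{\le a}\subset R\cdot M_{\le a}.
\]
The two ends have the same rank over $Q$, because $R/P[y]$ is torsion. So the sum of the $L_j$ with $a_j=a$ has rank zero, that is, $a\notin A$.

\begin{step}Conclusion.\end{step}

The complement in $[0,\max A]$ of these intervals has at most $r-1$ components, each lying between two consecutive elements of $A$. Therefore
\[
\max A\le r\big(\gamma+(m+1)D\big)=r\big((m+2)d-1+2(m+1)(K-1)\big).
\]
Since $K-1\le mb$, the bound on the regularity follows.

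For given $r$ and $b$, there are at most $rdK^{m+1}$ summands in \eqref{goto}, and their degrees are now bounded. So only finitely many Hilbert polynomials occur. Together with the bound on the regularity, this shows that our bundles lie in finitely many Quot schemes.

Conversely, in a bounded set of vector bundles the rank is bounded. By Serre vanishing and duality in families, there is $t_0$ such that $\HH^i(\cE(t))=0$ for $0<i<m$ and $|t|\ge t_0$. So the Buchsbaum index is at most $2t_0$.
\end{proof}

\begin{eg}
Linear growth in $r$ cannot be avoided. Let $X$ be a smooth plane curve of degree at least $4$, so that $\HH^1(\cO_X(1))\ne0$. As $\Ext^2_X$ vanishes, there is a bundle $\cE$ with Harder-Narasimhan factors $\cO_X(r-1),\dots,\cO_X(1),\cO_X$ in which all extensions between consecutive factors are non-split. An endomorphism acts by the same scalar on all factors, so $\cE$ is indecomposable. Since $\HH^0(\cE(1-r))\ne0\ne\HH^1(\cE(1))$, its initialized twist has regularity greater than $r$.
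\end{eg}

The bound in Theorem~\ref{buchsbaum} does not depend on the characteristic, which has the following consequence.

\begin{corol}\label{modp}
Let $X\subset\PP^n$ be smooth and geometrically connected over a number field $F$. Suppose that, for infinitely many primes of $F$, the geometric reduction of $X$ carries an ACM bundle of rank at most $r$. Then so does $X_{\bar F}$.
\end{corol}

\begin{proof}
Spread out $X$, $P$ and the schemes $Z_\ba$ over an open subset of $\operatorname{Spec}\cO_F$ on which the fibres of $X$ are smooth and geometrically connected. We may take the given bundles to be indecomposable and initialized. By Theorem~\ref{buchsbaum} their degree sequences belong to one finite set. So some $Z_\ba$ has infinitely many non-empty closed fibres, and by Chevalley's theorem its generic fibre is non-empty.
\end{proof}

The Hesse surfaces of \cite{An2} have no ACM bundle in characteristic $0$, while their reductions do have some, by a theorem of Hartshorne, Hochster and Peskine-Szpiro recalled there. The corollary shows that the least rank of these bundles tends to infinity with the characteristic.

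\section{Varieties with isolated singularities}

Assume now that $s\le0$. Fix a linear form $\ell$ that vanishes on no component of $X$ and at no singular point, and put $g=(m+1)d$.

\subsection{Stretching a gap}

Let $M$ be an MCM module with a gap, and consider the sequence \eqref{gap}. The \emph{stretch} of $M$ at this gap is the submodule
\[
M^+=M'+\ell M=\ker(M\to M''/\ell M'').
\]
This is an elementary transformation along the hyperplane section $\ell=0$. The module $M^+$ is an extension of $M''(-1)$ by $M'$. So it is MCM of the same rank, the chosen gap is longer by one, and the other gaps keep their length. Stretches at two different gaps commute: if $M'_1\subset M'_2$ are the corresponding submodules, both orders give $M'_1+\ell M'_2+\ell^2M$.

Call $M$ \emph{tight} if all its gaps have length at most $g$. An initialized tight module of rank $r$ has regularity at most $rdg$, so these modules are bounded in each rank.

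\begin{THM}\label{stretch}
Every MCM module is obtained from a tight one by stretching its gaps of length $g$, each some number of times. These numbers and the isomorphism class of the tight module are uniquely determined. The stretched module is indecomposable if and only if the tight one is.
\end{THM}

\begin{proof}
Consider a gap of length at least $g$, and put $a=\reg(M')$. If \eqref{gap} has class $\xi$, then $M^+$ has class $\ell\xi$. We claim that
\begin{equation}\label{ell}
\ell:\Ext^1_R(M'',M')_0\to\Ext^1_R(M'',M')_1=\Ext^1_R(M''(-1),M')_0
\end{equation}
is bijective. Take $b=0$ in Proposition~\ref{J}. Since the section $\ell=0$ avoids $\Sing(X)$, there are $y_1,\dots,y_m\in J$ such that $\ell,y_1,\dots,y_m$ is a system of parameters.

The cokernel of \eqref{ell} embeds in $\Ext^1_R(M''(-1),M'/\ell M')_0$. This vanishes by Lemma~\ref{vanishing}, with $\alpha=a$, $c=m$ and $D=d$.

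For injectivity, put $N=M'/(y)M'$. By Lemma~\ref{vanishing} it is enough to show that $\ell$ is injective on $\Ext^1_R(M'',N)_0$. As $\ell$ is $N$-regular, its kernel is a quotient of $\Hom_R(M'',N/\ell N)_1$. This space is zero, since $N/\ell N$ vanishes in degrees greater than $a+m(d-1)$ while $M''$ starts in degree at least $a+g$. The claim is proved.

The map \eqref{ell} commutes with the endomorphisms of $M'$ and $M''$. So it matches the orbits of $\Aut(M')\times\Aut(M'')$, and $\Lambda_{\ell\xi}=\Lambda_\xi$. By Lemma~\ref{orbits}, stretching this gap is a bijection from the isomorphism classes with the given degree sequence to those with the stretched sequence. It preserves and reflects indecomposability. The theorem follows by shortening each long gap until its length is $g$.
\end{proof}

\subsection{Proof of the main theorem}

On a smooth variety ACM sheaves are locally free. So \ref{m1} follows from Theorem~\ref{buchsbaum} with $b=0$ and from Lemma~\ref{families}. Item \ref{m2} is Theorem~\ref{stretch}, and \ref{m3} is contained in Theorem~\ref{singular}.

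If $X$ is ACM, then $\sigma=s$ by Theorem~\ref{singular}. The first assertion of \ref{m4} is therefore item i) of Theorem~\ref{sigma}. The lower bound is item iii) of the same theorem when $s\ge1$, and Lemma~\ref{wild} when $s\le0$. \qed

\begin{thebibliography}{BMVV}

\bibitem[An1]{An1} C.~Anghel, \emph{Smooth counterexamples to the Eisenbud--Schreyer--Weyman Ulrich existence problem}, arXiv:2609.02718.

\bibitem[An2]{An2} C.~Anghel, \emph{Polarized varieties without arithmetically Cohen--Macaulay bundles and section rings without graded maximal Cohen--Macaulay modules in characteristic zero}, arXiv:2609.15589.

\bibitem[Au]{Au} M.~Auslander, \emph{Isolated singularities and existence of almost split sequences}, in: Representation theory II, Lecture Notes in Math. 1178, Springer, 1986.

\bibitem[BMVV]{BMVV} E.~Ballico, F.~Malaspina, P.~Valabrega and M.~Valenzano, \emph{On Buchsbaum bundles on quadric hypersurfaces}, arXiv:1108.0075.

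\bibitem[Di]{Di} E.~Dieterich, \emph{Reduction of isolated singularities}, Comment. Math. Helv. 62 (1987).

\bibitem[EG]{EG} Ph.~Ellia and L.~Gruson, \emph{On the Buchsbaum index of rank two vector bundles on $\PP^3$}, arXiv:1503.02562.

\bibitem[EH]{EH} D.~Eisenbud and J.~Herzog, \emph{The classification of homogeneous Cohen-Macaulay rings of finite representation type}, Math. Ann. 280 (1988).

\bibitem[Fa]{Fa} D.~Faenzi, \emph{Rank 2 arithmetically Cohen-Macaulay bundles on a nonsingular cubic surface}, J. Algebra 319 (2008).

\bibitem[FP]{FP} D.~Faenzi and J.~Pons-Llopis, \emph{The Cohen-Macaulay representation type of projective arithmetically Cohen-Macaulay varieties}, \'Epijournal G\'eom. Alg\'ebrique 5 (2021), Art.~8.

\bibitem[Go]{Go} S.~Goto, \emph{Maximal Buchsbaum modules over regular local rings and a structure theorem for generalized Cohen-Macaulay modules}, in: Commutative algebra and combinatorics, Adv. Stud. Pure Math. 11, 1987.

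\bibitem[HL]{HL} C.~Huneke and G.~Leuschke, \emph{Local rings of countable Cohen-Macaulay type}, Proc. Amer. Math. Soc. 131 (2003).

\bibitem[MV]{MV} C.~Miyazaki and W.~Vogel, \emph{Bounds on cohomology and Castelnuovo-Mumford regularity}, arXiv:alg-geom/9602021.

\bibitem[PR]{PR} D.~Popescu and M.~Roczen, \emph{Indecomposable Cohen-Macaulay modules and irreducible maps}, Compositio Math. 76 (1990).

\bibitem[Ro]{Ro} M.~Rosenlicht, \emph{A remark on quotient spaces}, An. Acad. Brasil. Ci. 35 (1963).

\bibitem[Sc]{Sc} P.~Schenzel, \emph{Applications of dualizing complexes to Buchsbaum rings}, Adv. Math. 44 (1982).

\bibitem[Wa]{Wa} H.-J.~Wang, \emph{On the Fitting ideals in free resolutions}, Michigan Math. J. 41 (1994).

\bibitem[Yo]{Yo} Y.~Yoshino, \emph{Brauer-Thrall type theorem for maximal Cohen-Macaulay modules}, J. Math. Soc. Japan 39 (1987).

\end{thebibliography}

\end{document}
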